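\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage[left=3.2cm,top=3.2cm,right=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\av}[1]{\langle#1\rangle}
\def\zz{\mathbb{Z}}
\def\cc{\mathbb{C}}
\def\mm{\mathcal{M}}
\def\Im{\mathrm{Im}\,}
\def\d{\mathrm{d}}
\def\deldelbar{\partial\overline{\partial}}

\numberwithin{equation}{section}
\subjclass[2010]{14G40, 14H40, 14H42, 14H45.}

\begin{document}

\title[A product formula for Frobenius' theta function]{A product formula for Frobenius' theta function, and Arakelov invariants in genus three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Jong has expressed the Kawazumi-Zhang invariant and the Faltings delta-invariant in genus three through integrals of the theta functions of Riemann and Frobenius. We give a simpler proof. On a translate of the theta divisor, the norm of Frobenius' theta function factors in terms of the Arakelov-Green's function, and it suffices to integrate this factorization. This computation on a single Riemann surface replaces de Jong's variational argument on the moduli space of curves.
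\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\renewcommand*{\thethm}{\Alph{thm}}

\subsection{Motivation and background}

Two invariants of a compact and connected Riemann surface $X$ account for the archimedean places in the arithmetic of curves. Faltings' invariant $\delta(X)$ enters the Noether formula \cite{fa}, and the invariant $\varphi(X)$ of Kawazumi \cite{kaw} and Zhang \cite{zh} enters the height of the Gross-Schoen cycle. Both are defined through the Arakelov-Green's function, and one would like to express them by theta functions. This was done in genus one by Faltings \cite{fa}, in genus two by Bost \cite{bost} and de Jong \cite{dj_adm}, and for hyperelliptic surfaces by Wilms \cite{wilms}.

In genus three, de Jong \cite{dj} found formulas involving Riemann's theta function $\theta$ and a second order theta function $\phi$ due to Frobenius \cite{frob}. Let $J$ be the jacobian of $X$, with Haar measure $\mu$ of mass one. With the norms recalled in Section~\ref{sec:theta}, put
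\[ \log\|H\|(X)=\int_J\log\|\theta\|\,\mu\,,\qquad \log\|K\|(X)=\int_J\log\|\phi\|\,\mu\,. \]

\begin{thm}[de Jong {\cite[Theorem~A]{dj}}] \label{main}
Every compact and connected Riemann surface $X$ of genus three satisfies
\begin{align*}
\varphi(X)&=-\frac23\log\|K\|(X)+\frac{32}{3}\log\|H\|(X)+8\log2\,,\\
\delta(X)&=-\frac43\log\|K\|(X)-\frac83\log\|H\|(X)-24\log(2\pi)+16\log2\,.
\end{align*}
\end{thm}

\subsection{Aim of this paper}

We give a simpler proof of Theorem~\ref{main}. Eliminating $\log\|K\|$ from its two formulas leaves the earlier identity
\begin{equation}\label{wilms}
\delta(X)=-24\log\|H\|(X)+2\,\varphi(X)-24\log(2\pi)
\end{equation}
of Wilms \cite[Theorem~1.1]{wilms}. We quote this identity, as de Jong does. What Theorem~\ref{main} adds to it is the value of the integral of Frobenius' function,
\begin{equation}\label{key}
\log\|K\|(X)=4\log\|H\|(X)-\tfrac12\varphi(X)-\tfrac12\delta(X)-12\log\pi\,.
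\end{equation}
We prove (\ref{key}) directly, without using (\ref{wilms}).

The proof in \cite{dj} takes place on the moduli space $\mm_3$. It shows that $\phi$ is a Siegel-Jacobi form cutting out the universal difference surface, computes $\deldelbar\log\|K\|$ by fiber integration, and compares the result with known formulas for $\deldelbar\varphi$ and $\deldelbar\log\|H\|$. As pluriharmonic functions on $\mm_3$ are constant, only a constant remains. This is found by evaluating $\phi$ on the hyperelliptic locus and applying Wilms' formula for $\varphi$ there. None of these steps occurs in our proof of (\ref{key}). We keep $X$ fixed, apart from a final passage to the limit which covers the hyperelliptic case.

\subsection{Main result}

Assume that $X$ is not hyperelliptic, and let $\kappa$ be its canonical class. The theta divisor $\varTheta\subset\Pic^2X$ is then the smooth surface of effective divisors of degree two. It has the involution $D\mapsto D'=\kappa-D$. Let $G$ be the exponential Arakelov-Green's function, extended bimultiplicatively to effective divisors. By \cite[Proposition~4.3]{dj_gauss} there is a positive continuous function $\varLambda$ on $\varTheta$ with
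\begin{equation}\label{Lambda}
\|\theta\|(D+w-q)=\varLambda(D)\,G(w,q)\,G(D,q)\,G(D',w)\,,\qquad w,q\in X\,.
\end{equation}
We recall the reason in Section~\ref{sec:arakelov}. The following is the analogue for $\phi$.

\begin{thm}\label{product}
Let $X$ be non-hyperelliptic of genus three. For all $D,E\in\varTheta$ one has
\[ \|\phi\|(D-E)=\pi^{-12}e^{-\delta(X)/2}\,\varLambda(D)^2\varLambda(E)^2\,G(D,E)\,G(D',E')\,. \]
\end{thm}

Identity (\ref{key}) follows by integrating the logarithms of these two formulas over $X^3$. Besides the definitions and textbook facts on theta divisors, the proof of Theorem~\ref{product} uses only the classical Riemann-Jacobi derivative formula, which supplies the power of $\pi$.

\subsection{Relation with earlier work}

The idea of splitting $\log\|\theta\|$ into Green's functions and integrating over a power of $X$ comes from Bost, Mestre and Moret-Bailly \cite{bmmb} in genus two. Wilms \cite{wilms} extended it to hyperelliptic surfaces, where he also finds a constant from a derivative formula. Parts (a) and (b) of Lemma~\ref{measure} are essentially in \cite[Section~3]{wilms}. The pencil of theta functions in Proposition~\ref{up_to_constant} is one of Fay's trisecants \cite{fay}. Nart and Ritzenthaler \cite{nr} combine several instances of the Riemann-Jacobi formula to prove a formula of Weber, and Lemma~\ref{four} is in the same spirit. We have not found Theorem~\ref{product} in the literature, but holomorphic versions of the identities in Section~\ref{sec:product} may well be classical.

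\subsection{Structure of the paper}

Sections~\ref{sec:theta} and~\ref{sec:arakelov} contain the definitions. We prove Theorem~\ref{product} in Section~\ref{sec:product} and deduce Theorem~\ref{main} in Section~\ref{sec:proof}.

\renewcommand*{\thethm}{\arabic{section}.\arabic{thm}}

\section{Theta functions}\label{sec:theta}

In this section we fix our normalizations, which agree with those of \cite{dj}. Choose a period matrix $\tau$ of $X$, so that $J=\Pic^0X=\cc^3/(\tau\zz^3+\zz^3)$, and put
\[ N=\det\Im\tau\,,\qquad P(z)=\exp\left(-\pi\,{}^t(\Im z)(\Im\tau)^{-1}(\Im z)\right). \]

\subsection{Theta functions with characteristic}

For $c=(c',c'')\in\frac12\zz^3\times\frac12\zz^3$ let
\[ \theta_c(z)=\sum_{n\in\zz^3}\exp\left(\pi i\,{}^t(n+c')\tau(n+c')+2\pi i\,{}^t(n+c')(z+c'')\right), \]
and let $\theta=\theta_0$. The characteristic $c$ is called odd or even according to the parity of $\theta_c$. The norm $\|\theta_c\|=N^{1/4}P\,|\theta_c|$ is a function on $J$, and $\|\theta_c\|(z)=\|\theta\|(z+\tau c'+c'')$. We consider characteristics modulo $\zz^3\times\zz^3$.

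By Riemann's theorem, translation by a suitable square root of $\kappa$ identifies $J$ with $\Pic^2X$ and the divisor of $\theta$ with the locus $\varTheta$ of effective classes. Thus $\|\theta\|$ becomes a function on $\Pic^2X$, invariant under $L\mapsto\kappa-L$. The characteristics become the classes $c$ with $2c=\kappa$, and $\|\theta_c\|(z)=\|\theta\|(c+z)$.

\subsection{Frobenius' theta function}

A theta function of order two is an entire function on $\cc^3$ with the same factors of automorphy as $\theta^2$. Such functions are even. Those vanishing to order at least four at the origin form a one-dimensional space $\varGamma_{00}$, cf.\ \cite[Proposition~1.1]{vgvdg}. By definition, Frobenius' theta function is the generator $\phi$ of $\varGamma_{00}$, constructed in \cite{frob}, such that for each characteristic $a\neq0$
\[ \phi(\tau a'+a'')=\pm\exp(-2\pi i\,{}^ta'\tau a')\prod_b\theta_b(0)\,. \]
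Here $b$ runs over the sixteen even characteristics with $b+a$ odd. The sign is independent of $\tau$ and will play no role. The norm of $\phi$ is the function $\|\phi\|=N^4P^2\,|\phi|$ on $J$. Hence for non-zero $a\in J[2]$ we have
\begin{equation}\label{reduced}
\|\phi\|(a)=\prod_{b\text{ even},\ b+a\text{ odd}}\|\theta\|(b)\,.
\end{equation}

\subsection{The Riemann-Jacobi formula}

We use the classical labeling of both $J[2]$ and the characteristics by the subsets of $\{1,\ldots,8\}$ of even size, modulo complements. Addition is symmetric difference, and the odd characteristics are the $28$ pairs $ij$, cf.\ \cite[Chapter~IIIa, \S6]{tata2}.

Let $c_1,c_2,c_3$ be odd characteristics whose sum $k$ is even. There are five non-zero $z\in J[2]$ for which all three $c_i+z$ are odd. The corresponding $k+z$ are the five even characteristics that complete $c_1,c_2,c_3$ to a fundamental system. The Riemann-Jacobi formula (see \cite{ig} or \cite[Corollary~2.1]{nr}) states that
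\begin{equation}\label{jacobi}
\left|\det\left(\d\theta_{c_1}(0),\d\theta_{c_2}(0),\d\theta_{c_3}(0)\right)\right|=\pi^3\prod_z|\theta_{k+z}(0)|\,,
\end{equation}
with $z$ running over these five points.

From now on until Section~\ref{hyperelliptic} we assume that $X$ is not hyperelliptic. Then no even characteristic lies on $\varTheta$, so both sides of (\ref{jacobi}) are non-zero.

\section{Arakelov invariants}\label{sec:arakelov}

We recall the definitions from \cite{ar,fa,zh}; see also \cite[Section~2.2]{wilms}. Let $\psi_1,\psi_2,\psi_3$ be holomorphic $1$-forms on $X$, orthonormal for $\frac i2\int_X\psi\wedge\overline{\psi'}$, and put $\nu=\frac i6\sum_j\psi_j\wedge\overline{\psi_j}$. The function $g=\log G$ on $X\times X$ is symmetric and is determined by
\[ \frac{\deldelbar}{\pi i}\,g(x,\cdot)=\nu-\delta_x\,,\qquad\int_Xg(x,\cdot)\,\nu=0\,. \]
The Kawazumi-Zhang invariant is $\varphi(X)=\int_{X^2}g\,h^2$, where
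\begin{equation}\label{def_h}
h=\nu(x)+\nu(y)-\frac i2\sum_j\left(\psi_j(x)\wedge\overline{\psi_j(y)}+\psi_j(y)\wedge\overline{\psi_j(x)}\right).
\end{equation}

The Arakelov metric on $X$ is the one in which the distance of nearby points $x,y$ is asymptotic to $G(x,y)$. On the canonical bundle it has curvature $4\nu$, so the norm of a holomorphic $1$-form with divisor $Z$ is a constant times $G(Z,\cdot)$. Let $t_x\in\cc^3$ be the image of a unit tangent vector at $x$ under the Abel-Jacobi map. A linear form $\ell$ on $\cc^3$ defines a holomorphic $1$-form on $X$, whose norm at $x$ is $|\ell(t_x)|$. The forms $\d z_j$ have Gram matrix $\Im\tau$, so Faltings' definition of $\delta(X)$ \cite[p.~402]{fa} reads
\begin{equation}\label{def_delta}
\|\theta\|(x+y+w-q)=e^{-\delta(X)/8}\,\frac{N^{-1/2}\,|\det(t_x,t_y,t_w)|}{G(x,y)\,G(x,w)\,G(y,w)}\,G(x+y+w,q)\,.
\end{equation}
For $D=x+y$ with $x\ne y$, the $1$-form defined by $\det(t_x,t_y,\cdot)$ has divisor $D+D'$. This gives (\ref{Lambda}), which extends to all $D$ by continuity.

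For $D\in\varTheta$ let $\ell_D$ be a linear form with $\|\theta\|(D+z)=|\ell_D(z)|+O(|z|^2)$. It is a non-zero multiple of the differential of $\theta$ at $D$, and for an odd characteristic $c$ we may take $\ell_c=N^{1/4}\d\theta_c(0)$. Letting $q\to w$ in (\ref{Lambda}) gives
\begin{equation}\label{grad1}
|\ell_D(t_w)|=\varLambda(D)\,G(D+D',w)\,.
\end{equation}
Doing the same in (\ref{def_delta}) gives, for $x\neq y$ and up to a factor of modulus one,
\begin{equation}\label{grad2}
N^{1/2}\,\ell_{x+y}=\frac{e^{-\delta(X)/8}}{G(x,y)}\;t_x\times t_y\,,
\end{equation}
where $\times$ is the bilinear cross product on $\cc^3$.

\section{Proof of Theorem~\ref{product}}\label{sec:product}

We first prove the formula up to a constant, and then compute the constant.

\subsection{The factorization}

\begin{prop}\label{up_to_constant}
There is a constant $C>0$ such that for all $D,E\in\varTheta$
\begin{equation}\label{factor}
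\|\phi\|(D-E)=C\,\varLambda(D)^2\varLambda(E)^2\,G(D,E)\,G(D',E')\,.
\end{equation}
\end{prop}

\begin{proof}
Suppose that $D=x+y$ and $D'=x'+y'$ consist of four distinct points. Put $F=x'+y$, so that $F'=x+y'$. Let $u,v\in\cc^3$ represent $D$ and $F$. By (\ref{grad1}) the $1$-forms $\ell_D$ and $\ell_F$ have the same divisor, so $\d\theta(v)=s\,\d\theta(u)$ for some $s\in\cc$. The function
\[ \theta(v+z)\,\theta(v-z)-s^2\,\theta(u+z)\,\theta(u-z) \]
is an even theta function of order two whose constant and quadratic terms vanish. Hence it is a multiple of $\phi$.

Take $z=E-D$ with $E\in\varTheta$. Then $\theta(u+z)=0$. Moreover $F+z=E+x'-x$ and $\kappa-(F-z)=E+y'-y$. Up to a positive factor independent of $E$, the norm of our function at $z$ is therefore
\begin{multline*}
\|\theta\|(E+x'-x)\,\|\theta\|(E+y'-y)\\
=G(x,x')\,G(y,y')\,\varLambda(E)^2\,G(D,E)\,G(D',E')\,,
\end{multline*}
by (\ref{Lambda}). In particular the multiple is non-zero. Thus, for general $D$, formula (\ref{factor}) holds for all $E$ with some $C=C(D)>0$. As $\phi$ is even, interchanging $D$ and $E$ gives $C(D)=C(E)$ for general $D,E$. The proposition follows by continuity.
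\end{proof}

\subsection{A curve through the origin}

To find $C$ we restrict $\phi$ to a curve that joins the origin to a two-torsion point. At most twelve odd characteristics have the form $2p$, since such a $p$ counts twice among the $24$ flexes of the plane quartic $X$. Two of the remaining ones share an index. After permuting the indices we may thus assume that $A=13$ and $B=23$ are reduced divisors. They are disjoint, because the tangent line at a common point would cut out both $2A$ and $2B$. Note that $A'=A$ and $B'=B$. Put $a=B-A=12$ and
\[ Y=\{\theta_A=\theta_B=0\}\subset J\,. \]
This scheme is an ample divisor on the surface $\varTheta-A$, hence a connected curve. It is stable under $z\mapsto-z$ and $z\mapsto z+a$. Each $\theta_c$ has degree $\varTheta^3=6$ on $Y$, and $\phi$ has degree $12$. At the origin $Y$ is smooth, with tangent vector
\[ \xi=N^{1/2}\,\ell_A\times\ell_B\,. \]
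Let $z(\varepsilon)=\varepsilon\xi+O(\varepsilon^2)$ be a local parametrization of $Y$. We shall compare $\phi$ with
\[ T=\theta_{12}\,\theta_{34}\,\theta_{35}\,\theta_{45}\,, \]
and we write $\|T\|$ for the product of the four norms.

\begin{lem}\label{four}
The zeroes of $T$ on $Y\setminus\{0\}$ are smooth points of $Y$ and form a divisor invariant under translation by $a$. As $\varepsilon\to0$ we have
\[ \|T\|(z(\varepsilon))\sim\pi^{12}\,\|\phi\|(a)\,\|T\|(a)\,|\varepsilon|^4\,. \]
\end{lem}

\begin{proof}
The two-torsion points on $Y$ are $0$, $a$, and the five pairs $3j$ and $123j=3j+a$ with $4\leq j\leq8$. For each factor $\theta_c$ of $T$, the table lists the non-zero ones $z$ with $c+z$ odd. In it $i$ runs over $6,7,8$.
\[
\begin{array}{c|c|l|l}
c&k=c+a&\qquad z&\qquad k+z\\ \hline
12&\emptyset&1234,\ 1235,\ 123i&1234,\ 1235,\ 123i\\
34&1234&1234,\ 35,\ 3i&\emptyset,\ 1245,\ 124i\\
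35&1235&34,\ 1235,\ 3i&1245,\ \emptyset,\ 125i\\
45&1245&34,\ 35,\ 123i&1235,\ 1234,\ 345i
\end{array}
\]
By (\ref{jacobi}) for the triple $A+z,B+z,c+z$, the divisors of $\theta_A,\theta_B,\theta_c$ meet transversally at the five listed points $z$ and at $z=0$. These six points use up the degree of $\theta_c$ on $Y$. As $\varTheta$ is ample, each component of $Y$ has positive degree. So every component passes through one of the six points, and $\theta_c$ has no other zeroes on $Y$. Each of the ten points $3j$, $123j$ occurs twice in the third column, which proves the first claim.

Next, (\ref{jacobi}) gives
\[ |\ell_c(\xi)|=N^{1/2}\,|\det(\ell_A,\ell_B,\ell_c)|=\pi^3\prod_z\|\theta\|(k+z)\,. \]
The even $b$ with $b+a$ odd are $\emptyset$ and the fifteen quadruples containing $12$; the latter include the complements of the $345i$. The last column contains each such $b$ once, and in addition each of the four $k$ once more. Multiplying over $c$ and using (\ref{reduced}) we obtain the second claim.
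\end{proof}

\begin{lem}\label{phi_on_Y}
The zeroes of $\phi$ on $Y\setminus\{0\}$ are smooth points of $Y$ and form a divisor invariant under translation by $a$. As $\varepsilon\to0$ we have
\[ \|\phi\|(z(\varepsilon))\sim C^{-1}e^{-\delta(X)/2}\,\|\phi\|(a)^2\,|\varepsilon|^4\,. \]
\end{lem}

\begin{proof}
For $z\in Y$ we have $A+z\in\varTheta$ and $(A+z)'=A-z$, so (\ref{factor}) reads
\begin{equation}\label{on_Y}
\|\phi\|(z)=C\,\varLambda(A)^2\varLambda(A+z)^2\,G(A,A+z)\,G(A,A-z)\,.
\end{equation}
In particular $\|\phi\|(a)=CM^2$, where $M=\varLambda(A)\varLambda(B)G(A,B)$.

Write $A=p+q$. We have $(t_p\times t_q)\times\ell_B=\ell_B(t_p)\,t_q-\ell_B(t_q)\,t_p$. Hence (\ref{grad2}) and (\ref{grad1}) give $\xi=\alpha t_p+\beta t_q$ with
\[ |\alpha\beta|\,G(p,q)^2=e^{-\delta(X)/4}\,|\ell_B(t_p)\,\ell_B(t_q)|=e^{-\delta(X)/4}\,\varLambda(B)^2\,G(A,B)^2\,. \]
The two points of the divisor $A\pm z(\varepsilon)$ lie at distances asymptotic to $|\alpha\varepsilon|$ from $p$ and $|\beta\varepsilon|$ from $q$, respectively. Thus $G(A,A\pm z(\varepsilon))\sim|\alpha\beta|\,G(p,q)^2\,|\varepsilon|^2$. Now (\ref{on_Y}) yields $\|\phi\|(z(\varepsilon))\sim Ce^{-\delta(X)/2}M^4|\varepsilon|^4$, which is the second claim.

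By (\ref{on_Y}), a point $z\in Y$ is a zero of $\phi$ exactly when $A+z$ or $A-z$ meets $A$. This means that $z=\pm(y-x)$ with $x\in A$ and $y\in X$. A point of this form lies on $Y$ exactly when
\[ \|\theta\|(B+y-x)=\varLambda(B)\,G(x,y)\,G(B,x)\,G(B,y) \]
vanishes, that is, when $y=x$ or $y\in B$. So the zeroes of $\phi$ on $Y\setminus\{0\}$ are the points $\pm(y-x)$ with $x\in A$ and $y\in B$. These are eight distinct points, since $X$ is not hyperelliptic. The origin contributes four to the degree $12$, so each of them has intersection multiplicity one, and is in particular a smooth point of $Y$. Finally, if $A=x+\tilde x$ and $B=y+\tilde y$ then $x-y+a=\tilde y-\tilde x$. Hence translation by $a$ permutes the eight points.
\end{proof}

\subsection{The constant}

Consider the function $R=\|\phi\|/\|T\|$ on $Y$. By the two lemmas, the divisor of $\phi/T$ on $Y$ is invariant under translation by $a$, the fourfold zeroes at the origin having cancelled. The quotient $P(z+a)/P(z)$ is the exponential of a real affine function. Therefore $R(z)/R(z+a)$ is locally on $Y$ the modulus of a nowhere vanishing holomorphic function. By the maximum principle it is constant. Translation by $a$ turns it into its inverse, so the constant is $1$.

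On the other hand, dividing the asymptotic formulas of the two lemmas gives
\[ R(0)=C^{-1}\pi^{-12}e^{-\delta(X)/2}\,R(a)\,. \]
Hence $C=\pi^{-12}e^{-\delta(X)/2}$, and Theorem~\ref{product} is proved. \qed

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

It remains to integrate Theorem~\ref{product}.

\subsection{A measure on the triple product}

Write $(x_1,x_2,x_3)=(x,y,w)$ for a point of $X^3$, and put $D=x+y$. The measure $\rho=\frac16|\det(\psi_j(x_k))|^2$ on $X^3$ is symmetric, and it has mass one because the $\psi_j$ are orthonormal. We denote integration against $\rho$ by $\av{\,\cdot\,}$.

\begin{lem}\label{measure}
The measure $\rho$ has the following properties.
\begin{enumerate}
\item[(a)] For each choice of signs, the map $(x,y,w)\mapsto\pm x\pm y\pm w$ sends $\rho$ to the translation-invariant measure of mass one on a component of $\Pic X$.
\item[(b)] We have $\av{g(x,q)}=0$ for fixed $q\in X$, and $\av{g(x,y)}=\varphi(X)/12$.
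\item[(c)] We have $\av{f(D',w)}=\av{f(D,w)}$ for measurable $f$ on $\varTheta\times X$ bounded above.
\end{enumerate}
\end{lem}

\begin{proof}
In orthonormal coordinates on the target, each map in (a) has jacobian determinant $\pm\det(\psi_j(x_k))$. So these maps are generically finite, and they all pull back the invariant volume form to the same constant multiple of $\rho$. This gives (a). It also shows that the maps $(D,w)\mapsto D+w$ and $(D,w)\mapsto D-w$ pull back the volume form to the same measure on $\varTheta\times X$, a multiple of the image of $\rho$. As $D'+w=\kappa-(D-w)$, this measure is invariant under $D\mapsto D'$, which is (c).

For (b), put $\sigma=|\sum_j\psi_j(x)\overline{\psi_j(y)}|^2$. Expanding the determinant and integrating $\rho$ over $w$ leaves
\[ \rho_2=\frac16\sum_{j<k}|\psi_j(x)\psi_k(y)-\psi_k(x)\psi_j(y)|^2=\frac16\left(9\,\nu(x)\nu(y)-\sigma\right). \]
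Integrating further over $y$ leaves $\nu(x)$, so $\av{g(x,q)}=0$. Squaring (\ref{def_h}) gives $h^2=2\,\nu(x)\nu(y)-2\sigma$. Thus $12\rho_2=h^2+16\,\nu(x)\nu(y)$, and $12\av{g(x,y)}=\varphi(X)$.
\end{proof}

\subsection{The non-hyperelliptic case}

Fix $q\in X$ and put $E=w+q$. We integrate against $\rho$ the logarithms of three identities: formula (\ref{Lambda}) for $\|\theta\|(D+w-q)$, the same formula for $\|\theta\|(E+x-y)$, and Theorem~\ref{product}. The left hand sides are given by Lemma~\ref{measure}(a). All terms on the right are integrable, since they are bounded above and their sums are integrable. With $\gamma=\varphi(X)/12$, parts (b) and (c) of the lemma give
\begin{gather*}
\av{g(w,q)}=\av{g(D,q)}=0\,,\qquad \av{g(x,y)}=\av{g(E,y)}=\gamma\,,\\
\av{g(D',w)}=\av{g(D,w)}=\av{g(D,E)}=2\gamma\,,\\
\av{g(D',E')}=\av{g(D,E')}=2\av{g(x,E')}\,.
\end{gather*}
We find
\begin{align*}
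\log\|H\|(X)&=\av{\log\varLambda(D)}+2\gamma\,,\\
\log\|H\|(X)&=\av{\log\varLambda(E)}+2\gamma+\av{g(x,E')}\,,\\
\log\|K\|(X)&=\log C+2\av{\log\varLambda(D)}+2\av{\log\varLambda(E)}+2\gamma+2\av{g(x,E')}\,.
\end{align*}
Subtracting twice the first two lines from the third leaves
\[ \log\|K\|(X)-4\log\|H\|(X)=\log C-6\gamma=-12\log\pi-\tfrac12\delta(X)-\tfrac12\varphi(X)\,. \]
This is (\ref{key}). Solving (\ref{wilms}) and (\ref{key}) for $\varphi(X)$ and $\delta(X)$ gives Theorem~\ref{main} for non-hyperelliptic $X$.

\subsection{The hyperelliptic case}\label{hyperelliptic}

A hyperelliptic surface of genus three is a limit of non-hyperelliptic ones, with converging period matrices. So it suffices to see that all terms in Theorem~\ref{main} vary continuously. For $\varphi$ and $\delta$ this is standard. In the usual basis of theta functions of order two, the coordinates of $\phi$ are the unique solution of a linear system with coefficients holomorphic in $\tau$. Hence $\phi$, like $\theta$, is holomorphic in $\tau$, and neither vanishes identically on any jacobian. By the Weierstrass preparation theorem $\log\|\theta\|$ and $\log\|\phi\|$ are then uniformly integrable, locally in $\tau$. Thus $\log\|H\|$ and $\log\|K\|$ are continuous, and Theorem~\ref{main} follows. \qed

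\end{document}
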